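\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage{url}
\usepackage{a4wide}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}

\begin{document}
\title{Density theorems for Erd\H os' delayed sieve problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choose a residue class $a_n \bmod n$ for every $n$ in some set of moduli, and delete the members of this class which are at least $n$. Erd\H os asked whether the remaining integers always have a logarithmic density. We show that they even have a natural density when the greatest common divisors of the moduli have a bounded number of prime factors. For arbitrary moduli we do not settle the question as it stands, but we prove the same conclusion when the deletion starts at $n^{60(\log\log\log n)^2}$ instead of $n$. We also give a starting point which works for arbitrary moduli and arbitrary sets of residues, and which is at most $n^{1+\varepsilon}$ outside a set of upper density $\varepsilon$. Here the exponent cannot be reduced to $1+o(1)$. The main tool is an inequality of Brun--Titchmarsh type for arbitrary unions of residue classes.
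\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $\mathcal{N}$ be a set of integers greater than $1$. For every $n \in \mathcal{N}$ let $R_n$ be a set of residue classes modulo $n$, and let $\mathcal{E}_n \subset \mathbb{Z}$ be the union of these classes. Given a function $f$ with $f(n) \geq n$, which we call the \emph{delay}, we sieve out the set
$$
\mathcal{B} := \bigcup_{n \in \mathcal{N}} \mathcal{E}_n \cap [f(n),\infty).
$$
The finite union $U_N := \bigcup_{n \in \mathcal{N},\, n \leq N} \mathcal{E}_n$ is periodic, and its density $\delta_N$ increases to a limit $\delta$. Since $\mathcal{B}$ contains all large elements of $U_N$, its lower density is at least $\delta$. We call the sieve \emph{regular} if $\mathcal{B}$ has natural density $\delta$. In that case the surviving integers have natural, and hence logarithmic, density $1-\delta$.\footnote{We write $d$ and $\overline{d}$ for natural density and upper density, and $(m,n)$ and $[m,n]$ for the greatest common divisor and the least common multiple. The functions $\omega(n)$, $\Omega(n)$ and $\tau(n)$ count the distinct prime factors, the prime factors with multiplicity, and the divisors of $n$. An interval of length $H$ is a set of $H$ consecutive integers.}\\

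Erd\H os \cite{er61,er95} asked whether $\mathcal{B}$ must have a logarithmic density when every modulus acts from $n$ onwards. The case $\# R_n = 1$ is Problem 25 in Bloom's list \cite{bloom}, and is open. The case of arbitrary sets $R_n$ is Problem 486 there. For the latter a counterexample, with very many classes for each modulus, was announced by Wang \cite{wang} in 2026.\\

The question comes from the theory of sets of multiples, which is the case $R_n = \{0\}$. There Besicovitch \cite{bes} showed that the natural density need not exist, while Davenport and Erd\H os \cite{de} showed that the logarithmic density always exists and equals $\delta$. Erd\H os, Hall and Tenenbaum \cite{eht} proved that a set of multiples does have a natural density if $\omega((m,n))$ is bounded for distinct moduli $m,n$. An account of this theory is in Hall's book \cite{hall}. For general residues, regularity is elementary when
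\begin{equation} \label{conv}
\sum_{n \in \mathcal{N}} \frac{\# R_n}{n} < \infty.
\end{equation}
It follows for pairwise coprime moduli, since then either \eqref{conv} holds or $\delta=1$. See Ara\'ujo \cite{ara} for a recent discussion.\\

When \eqref{conv} fails and $\delta<1$, the large moduli add little density only because their classes overlap heavily. Each single class has about the expected number of elements in $[1,X]$, but intersections of several classes soon have moduli far beyond $X$. So there is no apparent reason why the overlaps should be visible in $[1,X]$. In the present paper we show that nevertheless they are visible, as soon as $X$ is moderately larger than the moduli. Let $U$ be any union of residue classes with moduli at most $N$, and let $I$ be any interval of length $H$. We prove that
\begin{equation} \label{bt}
\# (U \cap I) \ll H \, d(U)
\end{equation}
in each of the following situations.\\

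\begin{itemize}
\item The moduli have a bounded number of divisors, and $H \geq N$.\\
\item The prime factors of the moduli are distributed like those of a typical integer, in a weak sense, and $H \geq N^{1+\varepsilon}$.\\
\item The moduli have at most $w$ distinct prime factors, where $w \geq 2$, and $H \geq N^{1+50 (\log 2w)^2}$. In this case the implied constant is absolute.\\
\end{itemize}

The precise statements are in Section \ref{sec_aux}. They lead to two kinds of results on Erd\H os' problem. In the first the moduli are arbitrary and the delay is increased, and in the second the delay is the original one and the moduli are restricted. The problem with arbitrary moduli \emph{and} $f(n)=n$ is not solved here.

\subsection{Extra delay}

Our first theorem makes no assumption on the moduli or on the position of the residues.

\begin{thm} \label{th1}
The sieve is regular if one of the following holds for all large $n \in \mathcal{N}$.
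\begin{enumerate}[(a)]
\item We have $f(n) \geq n^{60 (\log\log\log n)^2}$, and $\# R_n \leq (\log n)^A$ for some constant $A \geq 0$.
\item We have $f(n) \geq n^{60 (\log\log n)^2}$.
\end{enumerate}
\end{thm}

The case $A=0$ is that of one class for each modulus. Thus in any counterexample to Erd\H os' question, the excess of deleted integers $x$ must come from moduli greater than $x^{1/(60 (\log\log\log x)^2)}$.\\

For most moduli a much shorter delay is enough. Set
$$
\vartheta(n) := \sum_{p^v \| n} \sqrt{\log p^v}, \qquad \rho(n) := \frac{\vartheta(n)^2}{\log n}.
$$
Then $1 \leq \rho(n) \leq \omega(n)$. By Chebyshev's estimates,
$$
\sum_{n \leq X} \vartheta(n) \leq X \sum_{p^v \leq X} \frac{\sqrt{\log p^v}}{p^v} \ll X \sqrt{\log X},
$$
so the integers with $\rho(n) > T$ have upper density $O(T^{-1/2})$.

\begin{thm} \label{th2}
Let the moduli and the sets $R_n$ be arbitrary. Assume that there is an $\varepsilon>0$ such that $f(n) \geq n^{1+\varepsilon \rho(n)}$ for all large $n \in \mathcal{N}$. Then the sieve is regular.
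\end{thm}

In particular, for every $\eta>0$ there is a single delay which makes all sieves regular, and which is at most $n^{1+\eta}$ outside a set of upper density $\eta$. Theorem \ref{th5} below shows that this is false for $n^{1+o(1)}$ and a set of density zero.

\subsection{Few prime factors}

The next two theorems hold for every delay, and in particular for $f(n)=n$. The first extends the theorem of Erd\H os, Hall and Tenenbaum from the residue $0$ to arbitrary residues.

\begin{thm} \label{th3}
Assume that $\# R_n = 1$ for all $n \in \mathcal{N}$, and that there is a $k$ such that $\omega((m,n)) \leq k$ for all distinct $m,n \in \mathcal{N}$. Then the sieve is regular.
\end{thm}

\begin{thm} \label{th4}
Let the sets $R_n$ be arbitrary. Assume that there is a $k$ such that $\Omega(n) \leq k$ for all $n \in \mathcal{N}$. Then the sieve is regular.
\end{thm}

In Theorem \ref{th2} one cannot let $\varepsilon$ tend to zero, and in Theorem \ref{th4} one cannot let $k$ tend to infinity, however slowly. This remains so if we only ask for a logarithmic density.

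\begin{thm} \label{th5}
Let $f$ be a delay which is defined for all $n \geq 2$.
\begin{enumerate}[(a)]
\item Assume that $\log f(n)/\log n \to 1$ along a set of density one. Then there is a sieve with $R_n = \{0\}$ for which $\mathcal{B}$ has no natural density.
\item Assume that $\log f(n)/\log n \to 1$, and let $k(n) \to \infty$. Then there is a sieve with square-free moduli, satisfying $\omega(n) \leq k(n)$ and $\rho(n) \to 1$, for which $\mathcal{B}$ has no logarithmic density.
\end{enumerate}
\end{thm}

Part (a) is a variant of Besicovitch's example. In part (b) we use the device from \cite{wang} of letting the prime factors of a modulus record the outcome of several independent tests. We add a congruence condition on the moduli. It makes the construction withstand a delay, and it allows the number of tests to stay fixed while the moduli grow.

\subsection{GCD kernels}

The intersection of two classes with moduli $m$ and $n$ has density $0$ or $(m,n)/(mn)$. Second moment arguments for unions of classes therefore lead to sums over greatest common divisors. Such sums were studied by G\'al \cite{gal} and by Dyer and Harman \cite{dh}, and are a standard way of controlling overlaps in metric number theory. Aistleitner \cite{ais} used the Cauchy--Schwarz inequality to separate two families of integers in a GCD sum, and inserted weights which depend on the number of prime factors. We use both devices, in a different form. Our two families are the moduli $n$ and the denominators $q$ of the Fourier frequencies of $U$.\\

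More precisely, we multiply the frequencies with denominator $q$ by a smooth function of $\log (q/(q,n))$. This removes the frequencies with large denominator, but it does not change the indicator function of $U$ on any class modulo $n$ which is contained in $U$. After separating $n$ from $q$ we obtain a majorant for this indicator function. As in Selberg's sieve the majorant is built from squares, and it can be summed over an interval by the large sieve. A modulus with $w$ prime factors calls for $w$ derivatives of the smooth function. The bounds which we need are those of an analytic function, and so they become harder to reconcile with compact support as $w$ grows. This is the origin of the factor $(\log 2w)^2$.\\

Inequality \eqref{bt} is an arithmetic relative of Bazzi's theorem \cite{baz}, according to which polylogarithmic independence suffices to estimate the probability that a Boolean formula in disjunctive normal form is satisfied. See also Razborov \cite{raz} and Braverman \cite{bra}. These results are not used below.

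\section{Auxiliary results} \label{sec_aux}

We need the large sieve inequality of Montgomery and Vaughan \cite{mv}, in its dual form.

\begin{lemma} \label{lemma_ls}
Let $\Theta \subset \mathbb{R}/\mathbb{Z}$ be a finite set whose points have mutual distance at least $\Delta>0$, and let $I$ be an interval of length $H$. Then for all complex numbers $c_\theta$,
$$
\sum_{x \in I} \Big| \sum_{\theta \in \Theta} c_\theta e^{2 \pi i \theta x} \Big|^2 \leq (H + \Delta^{-1}) \sum_{\theta \in \Theta} |c_\theta|^2.
$$
\end{lemma}

For Theorem \ref{th5} we also need Linnik's theorem in dyadic intervals, which follows from Gallagher's prime number theorem \cite{gall}; see also \cite{tz}.

\begin{lemma} \label{lemma_linnik}
There is an absolute constant $C_0 \geq 1$ such that the following holds. If $(a,q)=1$ and $y \geq q^{C_0}$, then there is a prime $P \equiv a \pmod q$ with $y < P \leq 2y$.
\end{lemma}

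Regularity will be verified by means of the following criterion.

\begin{lemma} \label{lemma_tail}
The sieve is regular if and only if
\begin{equation} \label{tail}
\lim_{Y \to \infty} \overline{d} (\mathcal{B} \setminus U_Y) = 0.
\end{equation}
If the sieve becomes regular after discarding a set of moduli over which $\sum \# R_n/n$ converges, then it is regular.
\end{lemma}

A periodic function $h: \mathbb{Z} \to \mathbb{C}$ has a finite Fourier expansion $h(x) = \sum_\theta \hat{h}(\theta) e^{2 \pi i \theta x}$, where $\theta \in \mathbb{Q}/\mathbb{Z}$. Let $h_q$ be the part of this sum in which $\theta$ has reduced denominator $q$, and let $\|h\|^2$ be the mean value of $|h|^2$. Then $\|h\|^2 = \sum_q \|h_q\|^2$. Given $\phi: \mathbb{N} \to \mathbb{R}$, we define
$$
T_n h := \sum_{q \geq 1} \phi \left( \frac{q}{(q,n)} \right) h_q, \qquad \qquad g(q,b) := \sum_{c \mid b} \mu(c) \, \phi \left( \frac{cq}{b} \right) \quad \text{for } b \mid q,
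$$
where $\mu$ is the M\"obius function.

\begin{lemma} \label{lemma_max}
Assume that $\phi(1)=1$, and that $\phi(r)=0$ for $r>R$. Let $h$ be periodic.
\begin{enumerate}[(i)]
\item If $h=1$ on the class $x + n \mathbb{Z}$, then $T_n h(x) = 1$.
\item Let $\mathcal{M}$ be a non-empty set of integers in $[1,N]$, let $\mathcal{D}$ be the set of all their divisors, and let $\gamma: \mathcal{D} \to (0,\infty)$. Set
$$
A_1 := \max_{n \in \mathcal{M}} \sum_{b \mid n} \gamma(b), \qquad A_2 := \sup_{q \geq 1} \sum_{b \in \mathcal{D},~ b \mid q} \frac{g(q,b)^2}{\gamma(b)}.
$$
Then for every interval $I$ of length $H$,
$$
\sum_{x \in I} \max_{n \in \mathcal{M}} |T_n h(x)|^2 \leq A_1 A_2 \, (H + N R^2) \, \|h\|^2.
$$
\end{enumerate}
\end{lemma}

The point of (ii) is that the modulus may be chosen separately for each $x$, and that the bound does not involve the number of moduli. The simplest choice of $\phi$ gives the next lemma, in which $E_n h(x)$ denotes the mean value of $h$ on $x + n\mathbb{Z}$.

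\begin{lemma} \label{lemma_tau}
Let $\mathcal{M}$ be a non-empty set of integers in $[1,N]$, each with at most $T$ divisors. Then for every periodic $h$ and every interval $I$ of length $H$,
$$
\sum_{x \in I} \max_{n \in \mathcal{M}} |E_n h(x)|^2 \leq T (H+N) \|h\|^2.
$$
In particular, $\#(U \cap I) \leq T (H+N) \, d(U)$ for every union $U$ of classes with moduli in $\mathcal{M}$.
\end{lemma}

The factor $T$ is too large for general moduli. It can be removed by choosing $\phi$ to be smooth, at the price of a longer interval.

\begin{lemma} \label{lemma_general}
Let $N \geq 2$, and let $w \geq 2$ be an integer. Let $U$ be a union of residue classes whose moduli satisfy $n \leq N$ and $\omega(n) \leq w$. Then for every interval $I$ of length $H$,
$$
\# (U \cap I) \leq 256 \left( H + N^{1 + 50 (\log 2w)^2} \right) d(U).
$$
\end{lemma}

\begin{lemma} \label{lemma_typical}
Let $N \geq 2$, $B \geq 1$ and $\eta>0$. Let $U$ be a union of residue classes whose moduli satisfy $n \leq N$ and $\vartheta(n) \leq B \sqrt{\log N}$. Then for every interval $I$ of length $H$,
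$$
\# (U \cap I) \ll_{B,\eta} \left( H + N^{1+\eta} \right) d(U).
$$
\end{lemma}

In both lemmas any number of classes may belong to the same modulus, and the period of $U$ may be exponentially large in $N$. Neither bound has an additive error term, so they remain useful when $d(U)$ is very small.\\

We prove Lemmas \ref{lemma_tail}--\ref{lemma_tau} in Section \ref{sec_A}, and Lemmas \ref{lemma_general} and \ref{lemma_typical} in Section \ref{sec_B}. The extra delay theorems are deduced in Section \ref{sec_12}, and the theorems on moduli with few prime factors in Section \ref{sec_34}. The examples are constructed in Section \ref{sec_5}.

\section{Proofs of Lemmas \ref{lemma_tail} -- \ref{lemma_tau}} \label{sec_A}

\begin{proof}[Proof of Lemma \ref{lemma_tail}]
The set $\mathcal{B}$ contains all large elements of $U_Y$. Hence $\overline{d}(\mathcal{B}) = \delta_Y + \overline{d}(\mathcal{B} \setminus U_Y)$, and \eqref{tail} is equivalent to $\overline{d}(\mathcal{B}) = \delta$. Since the lower density is at least $\delta$, the first assertion follows.

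A class modulo $n$ has at most $X/n$ elements in $[n,X]$, so that
\begin{equation} \label{trivial}
\# (\mathcal{E}_n \cap [f(n),X]) \leq X \frac{\# R_n}{n}.
\end{equation}
Let $\mathcal{N}''$ be the set of discarded moduli, and let $\mathcal{B}'$ and $U_Y'$ be formed with the other moduli. By \eqref{trivial},
$$
\overline{d}(\mathcal{B} \setminus U_Y) \leq \overline{d}(\mathcal{B}' \setminus U_Y') + \sum_{n \in \mathcal{N}'',~ n > Y} \frac{\# R_n}{n},
$$
and both terms tend to zero as $Y \to \infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma_max}]
For (i), observe that the function
$$
t \mapsto h(x+nt) = \sum_\theta \hat{h}(\theta) e^{2 \pi i \theta x} e^{2 \pi i n \theta t}
$$
is identically $1$ on $\mathbb{Z}$. By the uniqueness of Fourier expansions, for every $\xi \in \mathbb{Q}/\mathbb{Z}$ we have
$$
\sum_{\theta:~ n \theta = \xi} \hat{h}(\theta) e^{2 \pi i \theta x} = \begin{cases} 1 & \text{if } \xi = 0, \\ 0 & \text{otherwise.} \end{cases}
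$$
If $\theta$ has reduced denominator $q$, then $n\theta$ has reduced denominator $q/(q,n)$. We multiply the last identity by the value of $\phi$ at the denominator of $\xi$, and sum over $\xi$. This gives $T_n h(x) = \phi(1) = 1$.

For (ii), M\"obius inversion shows that $\sum_{b \mid a} g(q,b) = \phi(q/a)$ whenever $a \mid q$. Taking $a = (q,n)$ we obtain
$$
T_n h = \sum_{b \mid n} F_b, \qquad \text{where} \qquad F_b := \sum_{q:~ b \mid q} g(q,b) h_q.
$$
The functions $F_b$ do not depend on $n$. By Cauchy--Schwarz,
\begin{equation} \label{cs}
\max_{n \in \mathcal{M}} |T_n h(x)|^2 \leq A_1 \sum_{b \in \mathcal{D}} \frac{|F_b(x)|^2}{\gamma(b)}.
\end{equation}
We have $g(q,b)=0$ when $q/b > R$. So all frequencies of $F_b$ have denominators of the form $br$ with $r \leq R$, and any two of them have distance at least $1/(bR^2) \geq 1/(NR^2)$. Lemma \ref{lemma_ls} yields
$$
\sum_{x \in I} |F_b(x)|^2 \leq (H+NR^2) \sum_{q:~ b \mid q} g(q,b)^2 \|h_q\|^2.
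$$
Summing \eqref{cs} over $x \in I$ and interchanging the sums over $b$ and $q$, we arrive at the upper bound
$$
A_1 (H+NR^2) \sum_q \|h_q\|^2 \sum_{b \in \mathcal{D},~ b \mid q} \frac{g(q,b)^2}{\gamma(b)} \leq A_1 A_2 (H+NR^2) \|h\|^2,
$$
as claimed.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma_tau}]
In Lemma \ref{lemma_max} let $\phi$ be the indicator function of $\{1\}$, and let $R=1$ and $\gamma \equiv 1$. Then $T_n h = \sum_{q \mid n} h_q = E_n h$. Furthermore, $g(q,b)$ is $1$ for $b=q$ and $0$ otherwise. Thus $A_1 \leq T$ and $A_2 \leq 1$. For the last assertion take $h = \mathbf{1}_U$, for which $\|h\|^2 = d(U)$.
\end{proof}

\section{Proofs of Lemmas \ref{lemma_general} and \ref{lemma_typical}} \label{sec_B}

In this section $N \geq 2$ is fixed, and we write $\lambda(n) = \log n/\log N$. Let $s_j(n)$ be the $j$-th elementary symmetric function of the numbers $\lambda(p^v)$ with $p^v \| n$, where $s_0(n)=1$. Setting $\beta(b) = \prod_{p \mid b} \lambda(p)$, we have
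\begin{equation} \label{sym}
\sum_{b \mid n,~ \omega(b)=j} \beta(b) = s_j(n) \leq \frac{\lambda(n)^j}{j!}.
\end{equation}
Indeed, if $p^v \| n$, then there are $v$ positive exponents with which $p$ can occur in $b$, and $v \lambda(p) = \lambda(p^v)$. Both lemmas are special cases of the following one.

\begin{lemma} \label{lemma_smooth}
Let $\mathcal{M}$ be a non-empty set of integers $n \in [1,N]$ with $\omega(n) \leq w$. Let $\psi: [0,\infty) \to \mathbb{R}$ be $w$ times continuously differentiable, with $\psi(0)=1$ and $\psi(t)=0$ for $t \geq D$. For $0 \leq j \leq w$ let $K_j$ and $\sigma_j$ be positive numbers such that
$$
(1+t)^{j/2} |\psi^{(j)}(t)| \leq K_j \quad (t \geq 0), \qquad \qquad s_j(n) \leq \sigma_j \quad (n \in \mathcal{M}).
$$
Set $\Gamma = \sum_{j=0}^w K_j \sqrt{\sigma_j/j!}$. Then for every union $U$ of classes with moduli in $\mathcal{M}$, and every interval $I$ of length $H$,
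$$
\#(U \cap I) \leq \Gamma^2 \left( H + N^{1+2D} \right) d(U).
$$
\end{lemma}

\begin{proof}
We apply Lemma \ref{lemma_max} with $h = \mathbf{1}_U$, $\phi(r) = \psi(\lambda(r))$ and $R = N^D$. For $b \in \mathcal{D}$ with $\omega(b)=j$ we choose the weight
$$
\gamma(b) = \frac{K_j}{\sqrt{\sigma_j \, j!}} \, \beta(b).
$$
By part (i) of that lemma, $\max_{n \in \mathcal{M}} |T_n h(x)| \geq 1$ for all $x \in U$. By \eqref{sym} we have $A_1 \leq \Gamma$. So it suffices to show that $A_2 \leq \Gamma$.

Let $b \in \mathcal{D}$ be a divisor of $q$, with distinct prime factors $p_1, \dots, p_j$. Then $g(q,b)$ is a $j$-fold difference of $\psi$, namely
$$
g(q,b) = (-1)^j \int_0^{\lambda(p_1)} \cdots \int_0^{\lambda(p_j)} \psi^{(j)} \big( \lambda(q/b) + u_1 + \dots + u_j \big) \, du_j \cdots du_1.
$$
Since $\lambda(b) \leq 1$, every argument $t$ of $\psi^{(j)}$ in this integral satisfies $1+t \geq \lambda(q)$. Therefore
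$$
g(q,b)^2 \leq \beta(b)^2 K_j^2 \, \lambda(q)^{-j}.
$$
This also holds for $j=0$, where $\lambda(q)^0$ is read as $1$. Using \eqref{sym} with $q$ in place of $n$, we obtain
$$
\sum_{b \in \mathcal{D},~ b \mid q} \frac{g(q,b)^2}{\gamma(b)} \leq \sum_{j=0}^{\min(w,\omega(q))} K_j \sqrt{\sigma_j \, j!} ~ \lambda(q)^{-j} s_j(q) \leq \Gamma,
$$
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma_general}]
Consider the entire functions
$$
G(z) = \cosh \frac{\sqrt{z}}{5}, \qquad \Psi(z) = \left( \frac{w - G(z)}{w-1} \right)^{w+1}.
$$
On $[0,\infty)$ the function $G$ increases from $1$ to infinity. Let $D>0$ be defined by $G(D)=w$, so that $D \leq 25 (\log 2w)^2$. Set $\psi = \Psi$ on $[0,D]$ and $\psi=0$ on $(D,\infty)$. Then $\psi(0)=1$. Since $\Psi$ has a zero of order $w+1$ at $D$, the function $\psi$ is $w$ times continuously differentiable.

Let $0 \leq t \leq D$, and let $z$ be a complex number with $|z-t| \leq 2\sqrt{1+t}$. Choose a square root $\zeta$ of $z$ with non-negative real part. Then $|\zeta+\sqrt{t}|$ is at least as large as each of $|\zeta - \sqrt{t}|$ and $\sqrt{t}$, while
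$$
|\zeta-\sqrt{t}| \, |\zeta+\sqrt{t}| \leq 2 \sqrt{1+t}.
$$
Using the first lower bound for $t \leq 1$ and the second for $t>1$, we see that $|\zeta - \sqrt{t}| \leq 3$. With $u = (\zeta-\sqrt{t})/5$, the addition formula gives
$$
\left| \frac{G(z)}{G(t)} - 1 \right| = \left| \cosh u - 1 + \tanh \frac{\sqrt{t}}{5} \, \sinh u \right| \leq e^{|u|} - 1 \leq e^{3/5}-1 < 1.
$$
Hence $|w - G(z)| \leq (w - G(t)) + G(t) = w$, and
$$
|\Psi(z)| \leq \left( \frac{w}{w-1} \right)^{w+1} \leq 8.
$$
By Cauchy's estimates, $|\psi^{(j)}(t)| \leq 8 \, j! \, (2\sqrt{1+t})^{-j}$ for $0 \leq j \leq w$. Thus Lemma \ref{lemma_smooth} applies with $K_j = 8 \, j! \, 2^{-j}$ and, by \eqref{sym}, with $\sigma_j = 1/j!$. For these values $\Gamma \leq 8 \sum_{j \geq 0} 2^{-j} = 16$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma_typical}]
Here a fixed cutoff function is sufficient. Let $D = \eta/2$, and let $a_i = c \, i^{-5/4}$ for $i \geq 1$, where $c = c(\eta)$ is chosen such that $\sum_i a_i = D$. Let $\chi$ be the infinite convolution of the uniform probability densities on the intervals $[0,a_i]$. By \cite[Theorem 1.3.5]{hor}, $\chi$ is a smooth probability density supported in $[0,D]$, and $|\chi^{(j-1)}| \leq 2^{j-1}/(a_1 \cdots a_j)$ for $j \geq 1$. So for $\psi(t) = \int_t^\infty \chi(u) \, du$ we may take
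$$
K_j = (1+D)^{j/2} (2/c)^j (j!)^{5/4}.
$$
A sum of non-negative numbers is at most the square of the sum of their square roots. Hence $s_j(n)$ is at most the square of the $j$-th elementary symmetric function of the numbers $\sqrt{\lambda(p^v)}$. By assumption these numbers add up to at most $B$, and so we may take $\sigma_j = (B^j/j!)^2$. Whatever the value of $w$, this gives
$$
\Gamma \leq \sum_{j=0}^\infty \frac{\left(2B\sqrt{1+D}/c \right)^j}{(j!)^{1/4}} \ll_{B,\eta} 1.
$$
An application of Lemma \ref{lemma_smooth} completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{th1} and \ref{th2}} \label{sec_12}

Let $Y$ be a large integer, such that the hypotheses of the theorem in question hold for all moduli $n>Y$. Set $M = Y!$ and
$$
V = V(X,Y) := \Big( \bigcup_{n \in \mathcal{N},~ f(n) \leq X} \mathcal{E}_n \Big) \setminus U_Y.
$$
The union is finite, because $f(n) \geq n$. We have
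\begin{equation} \label{vprop}
(\mathcal{B} \setminus U_Y) \cap [1,X] \subset V \qquad \text{and} \qquad d(V) \leq \delta - \delta_Y.
\end{equation}
Since $U_Y$ has period $M$, the set $V$ is a union of residue classes to the moduli $[n,M]$, where $n \in \mathcal{N}$, $n>Y$ and $f(n) \leq X$. We will show that
\begin{equation} \label{goal}
\#(V \cap [1,X]) \leq C X \, d(V)
\end{equation}
for all integers $X \geq X_0(Y)$, with a constant $C$ which does not depend on $Y$. By \eqref{vprop} this gives $\overline{d}(\mathcal{B} \setminus U_Y) \leq C (\delta-\delta_Y)$, and then the sieve is regular by Lemma \ref{lemma_tail}.

\begin{proof}[Proof of Theorem \ref{th1}]
In case (a), a large modulus with $\omega(n) > (2A+4) \log\log n$ satisfies
$$
\frac{\# R_n}{n} \leq \frac{2^{\omega(n)} (\log n)^A}{n (\log n)^{(2A+4) \log 2}} \leq \frac{2^{\omega(n)}}{n (\log n)^{5/2}}.
$$
The right-hand side is summable, since $\sum_{n \leq t} 2^{\omega(n)} \ll t \log t$. By Lemma \ref{lemma_tail} we may discard these moduli from the outset.

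Write $L(n) = \log\log\log n$ in case (a), and $L(n) = \log\log n$ in case (b). Let $N$ be the largest integer with $N^{60 L(N)^2} \leq X$. Then $N \to \infty$ as $X \to \infty$, and every modulus $n>Y$ with $f(n) \leq X$ is at most $N$. Thus $[n,M] \leq MN$ and $\omega([n,M]) \leq w$, where
$$
w = \begin{cases} \lfloor (2A+4) \log\log N \rfloor + Y & \text{in case (a)}, \\ \lfloor 2 \log N \rfloor + Y & \text{in case (b)}. \end{cases}
$$
For fixed $Y$ and $X \to \infty$ we have $\log 2w \sim L(N)$ in both cases. Consequently
$$
(MN)^{1+50(\log 2w)^2} = N^{(50+o(1)) L(N)^2} \leq X
$$
for large $X$, and Lemma \ref{lemma_general} gives \eqref{goal} with $C=512$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
If $n>Y$ is a modulus with $f(n) \leq X$, then
$$
\log n + \varepsilon \, \vartheta(n)^2 \leq \log X.
$$
Since $\vartheta(n)^2 \geq \log n$, it follows that $[n,M] \leq N := M X^{1/(1+\varepsilon)}$. Furthermore, for large $X$,
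$$
\vartheta([n,M]) \leq \vartheta(n) + \vartheta(M) \leq \sqrt{\varepsilon^{-1} \log X} + \vartheta(M) \leq B \sqrt{\log N},
$$
where $B = 1 + \sqrt{1+1/\varepsilon}$. For large $X$ we also have $N^{1+\varepsilon/2} \leq X$. Lemma \ref{lemma_typical} with $\eta = \varepsilon/2$ now gives \eqref{goal}, with $C$ depending only on $\varepsilon$.
\end{proof}

\section{Proofs of Theorems \ref{th3} and \ref{th4}} \label{sec_34}

\begin{proof}[Proof of Theorem \ref{th3}]
Set $\ell = k+1$. For a modulus $n$ with $\omega(n) > \ell$, let $n^*$ be the product of its $\ell$ smallest distinct prime factors. Then $n \geq (n^*)^{1+1/\ell}$, and by assumption different moduli have different values of $n^*$. So the sum of the reciprocals of these moduli converges. By Lemma \ref{lemma_tail} we may assume that $\omega(n) \leq \ell$ for all $n \in \mathcal{N}$.

Fix $Y$ and let $X \to \infty$. Set $Z = (\log\log X)^{3\ell}$ and $M = \lfloor Z \rfloor!$. Then $\log M \leq Z \log Z$, and $U_Y$ has period $M$ once $X$ is large. Write every modulus as $n = s n'$, where $s$ is the product of the prime powers $p^v \| n$ with $v \geq 2$. Thus $s$ is square-full, and $n'$ is square-free with at most $\ell$ prime factors.

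There are $O(\sqrt{t})$ square-full numbers up to $t$, and so
$$
\sum_{\substack{n \in \mathcal{N},~ n \leq X, \\ s > Z}} \frac{1}{n} \ll Z^{-1/2} \Big( 1 + \sum_{p \leq X} \frac{1}{p} \Big)^{\ell} = o(1).
$$
By the Hardy--Ramanujan inequality \cite{hr}, the number of $n \leq t$ with $\omega(n) \leq \ell$ is $\ll_\ell t (\log\log t)^{\ell-1}/\log t$ for large $t$. This gives
$$
\sum_{n \in \mathcal{N},~ X/M < n \leq X} \frac{1}{n} \ll_\ell \frac{(\log M) (\log\log X)^{\ell-1}}{\log X} = o(1).
$$
By \eqref{trivial}, the moduli in these two sums delete only $o(X)$ integers up to $X$.

Let $V$ be the union of the sets $\mathcal{E}_n \setminus U_Y$ over the moduli with $n \leq X/M$ and $s \leq Z$. For $1 \leq a \leq M$ set $V_a = \{ t \in \mathbb{Z}:~ a+Mt \in V\}$. If $a \in U_Y$, then $V_a$ is empty. Otherwise $V_a$ is a union of classes to moduli $n/(n,M)$. Since $s \mid M$, such a modulus divides $n'$. It therefore has at most $2^\ell$ divisors, and it is at most $X/M$. We apply Lemma \ref{lemma_tau} to each $V_a$ on the interval $0 \leq t \leq X/M$, and obtain
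$$
\#(V \cap [1,X]) \leq 2^\ell \, \frac{3X}{M} \sum_{a=1}^M d(V_a) = 3 \cdot 2^\ell X \, d(V) \leq 3 \cdot 2^\ell X (\delta - \delta_Y).
$$
Hence $\overline{d}(\mathcal{B} \setminus U_Y) \leq 3 \cdot 2^\ell (\delta-\delta_Y)$, which implies \eqref{tail}.
\end{proof}

For arbitrary sets $R_n$ the moduli close to $X$ are not negligible, and we cannot afford to split $[1,X]$ into progressions. We use Lemma \ref{lemma_tau} in its maximal form instead.

\begin{proof}[Proof of Theorem \ref{th4}]
For $y \geq 2$ set $M(y) = \prod_{p \leq y} p^k$, and let $W_y$ be the union of the sets $\mathcal{E}_n$ with $n \mid M(y)$. Every modulus divides $M(y)$ for large $y$, so $d(W_y) \to \delta$. For a residue class $C$ set
$$
\delta(C) = \lim_{N \to \infty} \frac{d(U_N \cap C)}{d(C)},
$$
and call $C$ \emph{full} if $\delta(C)=1$. There are only finitely many classes whose modulus divides $M(y)$. Let $V_y$ be the union of the full ones, and choose $\eta(y)>0$ such that $\delta(C) \leq 1-\eta(y)$ for all the others. Since $d(V_y \setminus U_N) \to 0$ as $N \to \infty$, we have $d(V_y) \leq \delta$.

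Let $\varepsilon>0$. Choose successively $2 = y_0 < y_1 < \dots < y_{k+1}$ such that
$$
\delta - d(W_{y_{i+1}}) \leq \varepsilon \, \eta(y_i)^2, \qquad 0 \leq i \leq k.
$$
For an integer $X \geq M(y_{k+1})$, let $h^{(i)}$ be the indicator function of $U_X \setminus W_{y_{i+1}}$. Then $\|h^{(i)}\|^2 \leq \varepsilon \, \eta(y_i)^2$.

Suppose that $x \in \mathcal{B} \cap [1,X]$ and $x \notin V_{y_{k+1}}$. There is a modulus $n \leq X$ with $x + n\mathbb{Z} \subset U_X$. As $\Omega(n) \leq k$, there is an $i \in \{0,\dots,k\}$ such that $n$ has no prime factor in $(y_i,y_{i+1}]$. Then $n_1 := (n,M(y_{i+1}))$ divides $M(y_i)$. The class $x + n_1 \mathbb{Z}$ is not full, because $x \notin V_{y_{k+1}}$. The set $W_{y_{i+1}}$ has period $M(y_{i+1})$, so its relative density in $x+n\mathbb{Z}$ is the same as in $x+n_1\mathbb{Z}$, and thus at most $1-\eta(y_i)$. We conclude that
$$
E_n h^{(i)}(x) \geq \eta(y_i).
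$$
Now we apply Lemma \ref{lemma_tau} with $N=H=X$ and $T=2^k$. For each $i$, at most $2^{k+1} \varepsilon X$ integers $x \in [1,X]$ satisfy the last inequality for some modulus $n \leq X$. Therefore
$$
\overline{d}(\mathcal{B}) \leq d(V_{y_{k+1}}) + (k+1) 2^{k+1} \varepsilon \leq \delta + (k+1) 2^{k+1} \varepsilon.
$$
Since $\varepsilon$ was arbitrary, the sieve is regular.
\end{proof}

\section{Proof of Theorem \ref{th5}} \label{sec_5}

Both examples consist of finite blocks of moduli. The classes of a block have a union of very small density, but they delete a fixed proportion of the integers in an initial range.

\begin{proof}[Proof of part (a)]
Let $\mathcal{G}$ be a set of density one along which $\log f(n)/\log n \to 1$. Erd\H os \cite{er36} proved that the density of the integers with a divisor in $[y,y^{1+u}]$ tends to zero as $u \to 0$ and $y \to \infty$. So for given $\eta>0$ there is a $c \in (0,1/4)$ such that, for all large $X$, the multiples of the block $\mathcal{G} \cap [X^{1-3c},X^{1-c}]$ have density at most $\eta$.

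By Bonferroni's inequality and Mertens' theorem, at least $(\log 2 - \frac12 (\log 2)^2 + o(1))X$ integers $x \leq X$ can be written as $x=pn$ with a prime $p \in (X^c,X^{2c}]$. The number of such pairs $(p,n)$ for which $n$ is not in the block is $\sum_p o(X/p) = o(X)$. For the other pairs $x \geq n^{1+c} \geq f(n)$, provided that $X$ is large. Thus the block deletes at least $2X/5$ integers up to $X$.

We take a sequence of such blocks whose values of $\eta$ add up to at most $1/10$. Each block is started so late that the earlier blocks delete at most one fifth of the integers below its least modulus. The resulting set $\mathcal{B}$ has lower density at most $1/5$ and upper density at least $2/5$.
\end{proof}

\begin{proof}[Proof of part (b)]
Let $r$ be a large integer and set $J = \lfloor e^{r/100} \rfloor$, so that $J \geq 4r(C_0+1)$. Let $K$ be an integer which is sufficiently large in terms of $r$ and the functions $f$ and $k$. Choose distinct primes $p_1, \dots, p_r \in (K^3,2K^3]$, and let $Q \leq K^{4r}$ be their product. For $x \in \mathbb{Z}$ set
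$$
S(x) = \big\{ 1 \leq i \leq r:~ \{x/p_i\} < 1/2 \big\},
$$
where $\{x/p_i\}$ is the fractional part. When $x$ is uniformly distributed modulo $Q$, the events $i \in S(x)$ are independent and have probabilities $1/2 + 1/(2p_i)$.

Let $S \subset \{1,\dots,r\}$ with $\# S \geq r/2$, and let $J \leq j < 2J$. Since $K^j/Q \geq Q^{C_0}$, Lemma \ref{lemma_linnik} provides a prime $P>Q$ such that the number $n = n_{S,j} := P \prod_{i \in S} p_i$ satisfies
\begin{equation} \label{cong}
K^j < n \leq 2K^j \qquad \text{and} \qquad n \equiv 1 \pmod{p_i} \quad \text{for all } i \notin S.
\end{equation}
These numbers are the moduli of the block. They are distinct and square-free. They satisfy $\omega(n) \leq r+1 \leq k(n)$, and $\sqrt{\rho(n)} \leq 1 + r \sqrt{4/J}$, a bound which tends to $1$ as $r \to \infty$. For $n = n_{S,j}$ we define
$$
R_n = \big\{ x \bmod n:~ K^{j+1} < x \leq K^{j+2},~ S(x) = S \big\}.
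$$

First we show that the block deletes many integers. As $K$ is large, we have $f(n_{S,j}) \leq K^{j+1}$. So every $x \in (K^{J+1},K^{2J+1}]$ with $\# S(x) \geq r/2$ is deleted. The condition $\# S(x) \geq r/2$ has period $Q \leq K^{J+1}$, and it holds for at least half of all residues. Hence for $X = K^{2J+1}$ we have
\begin{equation} \label{many}
\sum_{x \in \mathcal{B},~ x \leq X} \frac{1}{x} \geq \frac{J \log K}{2} - 1 \geq \frac{\log X}{5}.
\end{equation}

Next we bound $\# R_n$. Let $x$ be as in the definition of $R_n$, and write $x = a+tn$ with $0 \leq a < n$. Then $0 \leq t \leq K^2$. By \eqref{cong} we have $a \equiv x \pmod{p_i}$ for $i \in S$, and $a \equiv x-t \pmod{p_i}$ for $i \notin S$. For every $i$, this confines $a$ to a set of at most $(1/2+1/K)p_i$ residues modulo $p_i$, and this set does not depend on $x$. Since $n \geq Q$, it follows that
$$
\# R_n \leq 2n \left( \frac12 + \frac1K \right)^r \leq 3n \, 2^{-r}.
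$$
The block has at most $2^r J$ moduli, so the sum of $\# R_n/n$ over the block is at most $3J$.

Now we bound the density of the union of the classes. Let $V = \{x:~ \# S(x) \geq 5r/8\}$. By Hoeffding's inequality \cite{hoe}, a sum of $r$ independent variables with values in $[0,1]$ deviates from its mean by $u$ or more, in a given direction, with probability at most $e^{-2u^2/r}$. The mean value of $\# S(x)$ on $\mathbb{Z}$ is at most $r/2 + r/72$, and so $d(V) \leq e^{-2r/81} \leq e^{-r/41}$.

On a class belonging to $R_n$, where $n = n_{S,j}$, we always have $S \subset S(x)$, while the residues modulo the primes $p_i$ with $i \notin S$ are still independent and uniformly distributed. So the mean value of $\# S(x)$ on this class is at least $3r/4$, and the proportion of the class which lies outside $V$ is at most $e^{-r/32}$. Altogether, the union of the sets $\mathcal{E}_n$ over the block has density at most
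$$
e^{-r/41} + 3J e^{-r/32} \leq 4 e^{-r/100}.
$$

Finally, we use one block for each $r \geq r_0$, where $r_0$ is large and $\sum_{r \geq r_0} 4e^{-r/100} \leq 1/20$. The classes in the blocks before the $r$-th one form a periodic set of density at most $1/20$. We choose the parameter $K = K_r$ of the $r$-th block greater than all earlier moduli, and so large that the sum of $1/x$ over the positive elements $x \leq K_r$ of this periodic set is at most $(\log K_r)/10$. The $r$-th block and the later ones delete nothing up to $K_r$. Thus $\mathcal{B}$ has lower logarithmic density at most $1/10$, whereas by \eqref{many} its upper logarithmic density is at least $1/5$.
\end{proof}

\end{document}
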